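\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\XX}{\mathcal X}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\DT}{\mathsf{DT}}
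\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CT}{CT}

\title{Donaldson-Thomas invariants of root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the K-theoretic Donaldson-Thomas series of the root stack of a toric $3$-fold along a toric divisor as the series of the $3$-fold times an explicit plethystic exponential, in every curve class coming from the $3$-fold. In degree zero this extends Nekrasov's formula to the non-Gorenstein orbifold $\C^2\times[\C/\mu_r]$, in every rank. We also compute the zero-dimensional cohomological invariants of $[\C/\mu_{r_1}]\times[\C/\mu_{r_2}]\times\C$. The proofs use a functional equation, which comes from an exchange formula for monomial ideals in the plane, and an analysis of poles.
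\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The zero-dimensional Donaldson-Thomas series of $\C^3$ was computed by Maulik-Nekrasov-Okounkov-Pandharipande \cite{MNOP1,MNOP2}. It is a power of the MacMahon series. Its K-theoretic refinement is Nekrasov's formula, which was proved by Okounkov \cite{Oko} and extended to higher rank by Fasola-Monavari-Ricolfi \cite{FMR}.

Orbifold versions are known in several cases. The numerical invariants of $[\C^2/\mu_r]\times\C$ and $[\C^3/(\mu_2\times\mu_2)]$ were found by Young and Bryan \cite{You}, and curve classes were treated in \cite{BCY}. For transverse $A_{r-1}$-singularities, the equivariant series is due to Zhou \cite{Zho2}. Its K-theoretic version was conjectured by Cirafici \cite{Cir} and proved by Thimm \cite{Thi}. For $4$-folds, see \cite{CKM,Liu}.

In all of these formulas the stabilizers act trivially on the canonical bundle. The invariants are defined without this assumption \cite{Zho1}, but then the virtual dimension of a Hilbert scheme of points is no longer zero. In particular, the weights of fixed points no longer specialize to signs, and the series does not reduce to a count of colored plane partitions. We know of no closed formula in the literature, proved or conjectured, in the non-Gorenstein case. We solve this problem for the most basic such orbifolds, the root stacks along a toric divisor, whose sheaves are parabolic sheaves \cite{Bor}.

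\subsection{K-theoretic invariants of root stacks along one divisor}
Let $X$ be a smooth quasi-projective toric $3$-fold with torus $\T$, covered by invariant copies of $\C^3$. Let $D\subset X$ be an irreducible invariant divisor, and let $X_r$ be the $r$-th root stack of $(X,D)$ \cite{Cad}. A closed substack of $X_r$ is the same as a chain of ideal sheaves on $X$
\begin{equation}\label{eq-chain}
J_{r-1}(-D)\subset J_0\subset J_1\subset\cdots\subset J_{r-1}\subset\OO_X .
\end{equation}
For $\beta\in H_2(X,\mathbb Z)$, let $\Hilb^{\beta,n,\mathbf m}(X_r)$ be the Hilbert scheme of those chains in which every $J_i$ defines a proper subscheme of dimension $\leq1$ and class $\beta$, and
\[
\chi(\OO_X/J_{r-1})=n,\qquad \operatorname{length}(J_i/J_{i-1})=m_i\quad(1\leq i\leq r-1).
\]
The last ideal $J_{r-1}$ defines a morphism $\rho$ to the Hilbert scheme of $X$.

\begin{defi}\label{def-DT}
The \emph{K-theoretic Donaldson-Thomas series} of $X_r$ in class $\beta$ is
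\[
\DT_\beta(X_r):=\sum_{n,\mathbf m}(-q)^n\,y_1^{m_1}\cdots y_{r-1}^{m_{r-1}}\,
\chi\Big(\Hilb^{\beta,n,\mathbf m}(X_r),\ \OO^{\vir}\otimes\rho^*K_{\vir}^{1/2}\Big).
\]
Here $K_{\vir}$ is the virtual canonical bundle of the Hilbert scheme of $X$. Euler characteristics are defined by $\T$-localization, and square roots are taken on the fixed locus.
\end{defi}

For $r=1$ this is the series $\DT_\beta(X)$ of the symmetrized virtual structure sheaf \cite{NO,Oko}. Put $[x]=x^{1/2}-x^{-1/2}$ for a monomial $x$, and $\kappa=t_1t_2t_3$.

\begin{mainthm}[Theorem \ref{thm-K}]\label{thm-A}
For all $\beta$ and $r$,
\[
\DT_\beta(X_r)=\DT_\beta(X)\cdot
\Exp\left((y_1+\cdots+y_{r-1})\;\chi\Big(D,\ \frac{\OO_D-K_D}{1-qK_X^{1/2}|_D}\Big)\right).
\]
In particular, by Nekrasov's formula,
\[
\DT_0\big(\C^2\times[\C/\mu_r]\big)=\Exp\left(
\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}
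+\frac{1-t_1t_2}{(1-t_1)(1-t_2)}\cdot\frac{y_1+\cdots+y_{r-1}}{1-\kappa^{1/2}q}\right).
\]
\end{mainthm}

The higher rank version is Theorem \ref{thm-rank}. To prove Theorem \ref{thm-A}, we fix $J_1,\dots,J_{r-1}$ and compare the two ways to extend it to a chain of length $r$: by an ideal $J_0$ at the bottom, or by an ideal $J_r$ at the top. In \S\ref{sec-exchange} we show that the two resulting sums differ by a universal factor. In \S\ref{sec-K} this gives a functional equation, which determines the series.

\subsection{Zero-dimensional invariants along several divisors}
For $\br=(r_1,r_2,r_3)$, let $\XX_\br=\prod_i[\C/\mu_{r_i}]$, the root stack of $\C^3$ along the coordinate planes. The fixed points of its Hilbert schemes of points are plane partitions $\pi\subset\mathbb Z_{\geq0}^3$. The \emph{color} of a box is its residue in
\[
B=\textstyle\prod_{i=1}^3\{0,\dots,r_i-1\}.
\]
Take one variable $q_b$ for each $b\in B$. Let $\bq^\pi$ be the product of the variables of the boxes of $\pi$, and put $q=\bq^B$. Let $n(\pi)$ be the number of boxes of color $(r_1-1,r_2-1,r_3-1)$. The cohomological series is
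\[
\sZ_\br:=\sum_\pi(-1)^{n(\pi)}\frac{\bq^\pi}{e(T^{\vir}_\pi)}\in\Q(s_1,s_2,s_3)[[q_b:b\in B]].
\]
A plane partition $\lambda\subset B$ is an \emph{$i$-cylinder} if it is a union of full lines of $B$ in the $i$-th direction. Let $\Pi_i$ be the polynomial $\sum\bq^\lambda$, summed over the $i$-cylinders $\lambda\neq\emptyset,B$. Let $M(q)=\prod_{n\geq1}(1-q^n)^{-n}$.

\begin{mainthm}[Theorem \ref{thm-coh}]\label{thm-B}
If at least one $r_i$ equals $1$, then
\[
\sZ_\br=M(q)^{-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}}\cdot
\exp\left(\frac1{1-q}\Big(\frac{\Pi_1}{s_1}+\frac{\Pi_2}{s_2}+\frac{\Pi_3}{s_3}\Big)\right).
\]
For arbitrary $\br$, the quotient of the two sides has coefficients in $\Q[s_1,s_2,s_3]$.
\end{mainthm}

We deduce this from Theorem \ref{thm-A} in \S\ref{sec-coh}. Partial compactifications determine the poles of $\log\sZ_\br$, and homogeneity then leaves only the classes of virtual dimension $0$ and $1$.

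\subsection{Related works and remaining questions}
Lemma \ref{lem-CT} is a variant of the contour integral formula of instanton counting \cite{Nek}, and we prove it by non-abelian localization \cite{TW,HL}. The exchange formula is a wall-crossing between stable and co-stable quiver representations. Identities of this kind appear in the work of Ohkawa \cite{Ohk} and Ohkawa-Shiraishi \cite{OhS}. They are related to the transformation of Kajihara-Noumi \cite{KN} and to Negu\c t's commutation relations for Ext operators \cite{Neg}. Iterating a local move to get a product formula is familiar from Young's work on pyramid partitions \cite{You2}. Bounding poles by comparison with compactifications is the method of \cite{MNOP2,Zho2,Liu}. At $\beta=0$ and $q=0$ our moduli spaces are nested Hilbert schemes of $D$; for K-theoretic invariants of such schemes, see \cite{Min}.

Two cases of toric root stacks are not settled here. First, Theorem \ref{thm-A} does not cover the classes in which $J_{r-1}/J_0$ is one-dimensional. These occur only if $D$ contains a proper curve. Second, when all $r_i\geq2$, we do not determine the quotient in Theorem \ref{thm-B}, and it is not $1$.

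\subsection*{Conventions and Notations}
\begin{enumerate}
\item We work over $\C$. On a chart $\Spec\C[x_1,x_2,x_3]$, the function $x_i$ has character $t_i$, and $s_i=-c_1(t_i)$. We pass to finite covers of the torus when needed.
\item An equivariant module and its character, viewed as a rational function, are denoted by the same letter. A bar inverts all torus characters. The length of a module $M$ is $|M|$.
\item Let $V=\sum_wn_ww$ be a Laurent polynomial whose constant term $n_1$ is $\leq0$. We put $\sS(V)=\prod_w(1-w^{-1})^{-n_w}$. If $n_1=0$, then
\begin{equation}\label{eq-dual}
\sS(V)=(-1)^{\rk V}\det V\cdot\sS(\ov V).
\end{equation}
\item $\Exp(f)=\exp\sum_{n\geq1}\psi_n(f)/n$, where $\psi_n$ raises $t_i^{1/2}$, $q$ and $y_j$ to the $n$-th power. We abbreviate
\[
\sE(y)=\Exp\Big(\frac{(1-t_1t_2)\,y}{(1-t_1)(1-t_2)}\Big).
\]
\item Put $A=\C[x_1,x_2]$ and $P=(1-t_1)(1-t_2)$, so that $P=t_1t_2\ov P$. For finitely generated equivariant $A$-modules, $\{F\}:=PF$ is the class of a free resolution of $F$, and $\langle F,F'\rangle:=\ov P\,\ov F\,F'$ is the character of $\mathbf R\Hom_A(F,F')$.
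\end{enumerate}

\section{Recollection of root stacks and virtual localization}\label{sec-recall}

Let $c:X_r\to X$ be the coarse moduli map and $\mathcal D$ the tautological root of $D$. For $p\in X^\T$, let $U_p\cong\C^3$ be the invariant chart at $p$. If $p\notin D$, then $c$ is an isomorphism over $U_p$. If $p\in D$, we choose coordinates with $D=\{x_3=0\}$. Then
\[
c^{-1}(U_p)=[\Spec A[u]/\mu_r],\qquad u^r=x_3 .
\]
An ideal sheaf $\II$ on $X_r$ corresponds to the chain \eqref{eq-chain} given by $J_i=c_*\II(i\mathcal D)$. On the chart this says that $\II=\bigoplus_{i=0}^{r-1}u^iJ_i$.

\begin{defi}
An \emph{$r$-chain of class $\beta$} is a $\T$-fixed point $\bJ=(J_0,\dots,J_{r-1})$ of one of the schemes $\Hilb^{\beta,n,\mathbf m}(X_r)$.
\end{defi}

The quotients $J_i/J_{i-1}$ of an $r$-chain are supported on $D^\T$. There are finitely many $r$-chains with given $(\beta,n,\mathbf m)$, and $n$ is bounded below in terms of $\beta$. The fixed points are reduced, because the weight spaces of the coordinate rings of the charts are one-dimensional.

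Hilbert schemes of substacks of dimension $\leq 1$ in a smooth projective $3$-orbifold are projective \cite{OS}. They have a perfect obstruction theory with tangent and obstruction spaces $\Ext^1(\II,\II)_0$ and $\Ext^2(\II,\II)_0$ \cite{Zho1}. We restrict it from a toric compactification. The virtual tangent character at an $r$-chain is
\[
T(\bJ)=\chi(\OO,\OO)-\chi(\II,\II),
\]
and its constant term is $\leq0$. By virtual localization \cite{GP,FG,Qu},
\begin{equation}\label{eq-loc}
\DT_\beta(X_r)=\sum_{\bJ}\mathsf w(\bJ)\prod_{i=1}^{r-1}y_i^{|J_i/J_{i-1}|},\qquad
\mathsf w(\bJ):=(-q)^{\chi(\OO_X/J_{r-1})}\,\frac{\sS(T(\bJ))}{\det T(J_{r-1})^{1/2}} .
\end{equation}
Here $J_{r-1}$ is regarded as a $1$-chain.

Let $r\geq2$, and fix an $(r-1)$-chain $\bJ'=(J_1,\dots,J_{r-1})$. For $p\in D^\T$ put
\[
E_p=J_1|_{U_p},\qquad F_p=x_3J_{r-1}|_{U_p}.
\]
Since $x_3E_p\subset F_p\subset E_p$, every $A$-submodule between $F_p$ and $E_p$ is an ideal.

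\begin{lem}\label{lem-extend}
Consider families $(G_p)_{p\in D^\T}$ of monomial ideals with $F_p\subset G_p\subset E_p$.
\begin{enumerate}
\item The $r$-chains $(J_0,\bJ')$ correspond bijectively to the families with all $|E_p/G_p|<\infty$, via $G_p=J_0|_{U_p}$.
\item The $r$-chains $(\bJ',J_r)$ correspond bijectively to the families with all $|G_p/F_p|<\infty$, via $G_p=x_3J_r|_{U_p}$.
\end{enumerate}
In both cases the virtual tangent character of the extended chain is
\[
T(\bJ')+\sum_{p\in D^\T}\langle G_p/F_p,\ E_p/G_p\rangle .
\]
\end{lem}

\begin{proof}
The bijections follow from \eqref{eq-chain}. In (2), the image of $G_p/F_p$ in $\C[x_1,x_2,x_3]/(x_3)=A$ has finite length, so it is zero. Hence $G_p$ is divisible by $x_3$.

The character $T(\bJ)$ is a sum of rational functions, one for each chart. The charts at $p\notin D$ contribute equally to $T(\bJ')$ and to its extensions. At $p\in D$, the contribution to $-\chi(\II,\II)$ is the $\mu_r$-invariant part of $-\ov P\,\ov{(1-u)\II}\,\II$. With $J_{-1}=t_3J_{r-1}$ we have $(1-u)\II=\sum_{i=0}^{r-1}u^i(J_i-J_{i-1})$. So this contribution is
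\[
\tau(J_0,\dots,J_{r-1})=-\sum_{i=0}^{r-1}\langle J_i-J_{i-1},J_i\rangle .
\]
Since $\langle t_3F,t_3F'\rangle=\langle F,F'\rangle$, we have $\tau(\bJ',J_r)=\tau(t_3J_r,\bJ')$. Thus in both cases the extended chain contributes $\tau(G,\bJ')$, where we omit the index $p$. Finally,
\[
\tau(G,\bJ')-\tau(\bJ')=-\langle G-F,G\rangle-\langle E-G,E\rangle+\langle E-F,E\rangle=\langle G-F,E-G\rangle.\qedhere
\]
\end{proof}

\section{An exchange formula for monomial ideals in the plane}\label{sec-exchange}

In this section $\T$ is any torus whose character lattice has a basis containing $t_1,t_2$. Let $R$ be its representation ring over $\Q$. Write $R=R'[t_1^{\pm1},t_2^{\pm1}]$ and put $\widehat R=R'[[t_1,t_2]][(t_1t_2)^{-1}]$.

\subsection{A constant term formula for Quot schemes}
Let $U\otimes A\to W\otimes A$ be an equivariant map of finite free modules. Assume that the weight spaces of its cokernel $H$ have dimension $\leq1$. Let $g(z)\in R[z^{\pm1}]((v^{-1}))$, where $v$ is a formal variable, and put
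\[
f(z)=g(z)\,\frac{\prod_{a\in U}(1-a/z)}{\prod_{w\in W}(1-w/z)}.
\]
The products are over weights, with multiplicity. Define
\[
I_m(f)=\frac1{m!}\CT_{z_1,\dots,z_m}\ \prod_{i}f(z_i)\prod_{i\neq j}(1-z_i/z_j)\prod_{i,j}\frac{1-t_1t_2z_i/z_j}{(1-t_1z_i/z_j)(1-t_2z_i/z_j)} .
\]
Here $\CT$ is the constant term, $(1-w/z)^{-1}$ is expanded in $w/z$, and the last product is expanded in $t_1,t_2$. The last two products are homogeneous of degree zero in $z$. Hence each power of $v$ involves only finitely many terms of the expansions in $w/z$, and $I_m(f)\in\widehat R((v^{-1}))$.

\begin{lem}\label{lem-CT}
Suppose that the coefficient of each power of $v$ in $f$, as a rational function of $z$, is regular at $z=0$. Then
\[
\sum_{m\geq0}y^mI_m(f)=\sE\big(f(0)y\big)\sum_{H\twoheadrightarrow M}y^{|M|}\,
\sS\big((\ov W-\ov U)M-\langle M,M\rangle\big)\prod_{z\in M}g(z),
\]
where $M$ runs over the equivariant quotients of $H$ of finite length.
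\end{lem}

\begin{proof}
Let $M=\C^m$, with $\GL_m$-weights $z_1,\dots,z_m$, and put
\[
Y_m=\Hom(W,M)\oplus\Hom(t_1M,M)\oplus\Hom(t_2M,M),\qquad
\mathcal B_m=\Hom(U,M)\oplus\Hom(t_1t_2M,M).
\]
Let $\phi_m=\Lambda_{-1}\mathcal B_m^\vee\cdot\prod_ig(z_i)$. By the Weyl integration formula, $I_m(f)=\chi([Y_m/\GL_m],\phi_m)$.

Let $\mathcal N_m\subset[Y_m/\GL_m]$ be the open locus where the image of $W$ generates $M$ under the two endomorphisms $b_1,b_2$. It is a smooth variety, projective over an affine variety which is positively graded by $t_1,t_2$. Lift $x_1^ix_2^j$ to $b_1^ib_2^j$. Then the relations of $H$ and the commutator $[b_1,b_2]$ form an invariant section of $\mathcal B_m$ on $\mathcal N_m$. Its zero scheme is the Quot scheme of length $m$ quotients of $H$, whose fixed locus is finite and reduced. Since $T\mathcal N_m-\mathcal B_m=(\ov W-\ov U)M-\langle M,M\rangle$, virtual localization gives
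\begin{equation}\label{eq-open}
\chi(\mathcal N_m,\phi_m)=\sum_{H\twoheadrightarrow M,\ |M|=m}\sS\big((\ov W-\ov U)M-\langle M,M\rangle\big)\prod_{z\in M}g(z).
\end{equation}

Now stratify $Y_m$ by the dimension $j$ of the subspace $M'$ generated by the image of $W$. Put $M''=M/M'$ and $l=m-j$. The stratum is smooth, with normal bundle
\[
\nu=\ov WM''+(t_1^{-1}+t_2^{-1}-1)M''\ov{M'} .
\]
The local cohomology of the structure sheaf along it has a filtration with graded pieces $\det\nu\otimes\Sym^i\nu[-\rk\nu]$, $i\geq0$. The stratum modulo $\GL_m$ maps to $\mathcal N_j\times[\mathfrak{gl}_l^{\oplus2}/\GL_l]$. The fibre is the quotient of $\Hom((t_1+t_2)M'',M')$ by the additive group $\Hom(M'',M')$. Therefore
\begin{equation}\label{eq-strata}
I_m(f)=\sum_{j+l=m}\chi\big(\mathcal N_j\times[\mathfrak{gl}_l^{\oplus2}/\GL_l],\ \phi_m\cdot\Theta\big),
\end{equation}
where
\[
\Theta=(-1)^{\rk\nu}\det\nu\cdot\Sym\nu\cdot\Sym\big((t_1+t_2)M''\ov{M'}\big)\cdot\Lambda_{-1}\big(M''\ov{M'}\big).
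\]
This is the non-abelian localization formula \cite{TW,HL}.

Let $\xi$ record the weight of the centre of $\GL_l$. Then $\Theta$ is a Laurent series in $\xi$ with coefficients of finite rank. Since this centre acts trivially on $\mathcal N_j\times\mathfrak{gl}_l^{\oplus2}$, only the coefficient of $\xi^0$ contributes to \eqref{eq-strata}. In terms of the Chern roots $z'$ of $M'$ and $z''$ of $M''$, the series $\phi_m\cdot\Theta$ is the expansion at $\xi=0$ of
\[
\phi_j\cdot\Lambda_{-1}\big(t_1t_2M''\ov{M''}\big)\cdot\prod_{z''}f(\xi z'')\prod_{z',z''}\omega(\xi z''/z'),\qquad
\omega(x)=\prod_{\pm}\frac{(1-x^{\pm1})(1-t_1t_2x^{\pm1})}{(1-t_1x^{\pm1})(1-t_2x^{\pm1})}.
\]
Both $f$ and $\omega$ are regular at $0$, and $\omega(0)=1$. Hence
\begin{equation}\label{eq-conv}
I_m(f)=\sum_{j+l=m}\chi(\mathcal N_j,\phi_j)\,f(0)^l\,I_l(1).
\end{equation}

It remains to show that $\sum_ly^lI_l(1)=\sE(y)$. Take $W=1$, $U=0$ and $g=1$. Then $f(0)=0$, and $I_m(f)=I_m(1)$ by homogeneity. The tangent character of $\Hilb^m(\C^2)$ is $M+\ov M/(t_1t_2)-\langle M,M\rangle$. So \eqref{eq-open} and \eqref{eq-conv} give
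\[
I_m(1)=\chi\big(\Hilb^m(\C^2),\Lambda_{-1}(t_1t_2\OO^{[m]})\big).
\]
The claim now follows from the formula $\chi(\Hilb^m(\C^2),\Lambda^i\OO^{[m]})=\Lambda^iA\otimes\Sym^{m-i}A$ of \cite{Hai,Sca}.
\end{proof}

\subsection{Trivial weights}
The next lemma lets us specialize $v$ to $1$ term by term.

\begin{lem}\label{lem-const}
Let $I,E,F,G$ be nonzero monomial ideals of $A$.
\begin{enumerate}
\item Suppose that $I,G\subset E$ and $|E/G|<\infty$. The constant term of $\langle I,E/G\rangle$ is $\geq0$, and it vanishes if and only if $I\subset G$.
\item Suppose that $F\subset I,G$ and $|G/F|<\infty$. The constant term of $\langle G/F,I\rangle$ is $\leq0$, and it vanishes if and only if $G\subset I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_1,\dots,g_e$ be the minimal monomial generators of $I$, ordered by their $x_2$-degree, and let $h_i=\operatorname{lcm}(g_i,g_{i+1})$. Identifying monomials with their characters, we have $\{I\}=\sum g_i-\sum h_i$.

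(1) All $g_i$ and $h_i$ lie in $E$, so the constant term is $\#\{i:g_i\notin G\}-\#\{i:h_i\notin G\}$. Consider the path with vertices $g_i$ and edges $h_i$. If $h_i\notin G$, then $g_i,g_{i+1}\notin G$. So the vertices and edges outside $G$ form a subgraph, and the constant term is its number of components. The subgraph is empty exactly when $I\subset G$.

(2) Put $g_i'=g_i/(x_1x_2)$ and $h_i'=h_i/(x_1x_2)$. None of these Laurent monomials lies in $I$, so none lies in $F$. Since $\langle G/F,I\rangle=\ov{G/F}\,\{I\}/(t_1t_2)$, the constant term is
\[
\#\{i:g_i'\in G\}-\#\{i:h_i'\in G\}.
\]
We have $G\subset F^{\vee\vee}\subset I^{\vee\vee}$, and $I^{\vee\vee}$ is generated by $\gcd(g_1,\dots,g_e)$. Hence $g_1',g_e'\notin G$. Consider the path with vertices $h_i'$ and edges $g_2',\dots,g_{e-1}'$. Since $g_i'$ divides $h_{i-1}'$ and $h_i'$, the vertices and edges in $G$ form a subgraph. The constant term is minus its number of components. The $h_i'$ form a basis of the socle of $I^{\vee\vee}/I$. So the subgraph is empty exactly when $(G+I)/I=0$.
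\end{proof}

\subsection{The exchange formula}
Let $e_\alpha$ be finitely many characters of $\T$, pairwise distinct modulo $t_1$ and $t_2$. Let $F_\alpha\subset E_\alpha\neq0$ be monomial ideals of $A$, and suppose that exactly $d\geq1$ of the $F_\alpha$ are zero. Put
\[
E=\bigoplus_\alpha e_\alpha E_\alpha,\qquad F=\bigoplus_\alpha e_\alpha F_\alpha,\qquad\delta=\frac{\det\{E\}}{\det\{F\}} .
\]

\begin{prp}\label{prp-exchange}
With $G$ running over the equivariant submodules $F\subset G\subset E$, we have
\begin{multline*}
\sum_{|E/G|<\infty}y^{|E/G|}\,\sS\big(\langle G/F,E/G\rangle\big)\\
=\sE(y)\sum_{|G/F|<\infty}\Big(\frac{(-t_1t_2)^d\,y}{\delta}\Big)^{|G/F|}\det(G/F)^d\;\sS\big(\langle G/F,E/G\rangle\big).
\end{multline*}
In every term, $\langle G/F,E/G\rangle$ is a Laurent polynomial with zero constant term.
\end{prp}

\begin{proof}
Let $L=\rk F$, so that $\rk E=L+d$. Choose equivariant free resolutions
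\[
0\to U\otimes A\to W\otimes A\to E\to0,\qquad 0\to W'\otimes A\to U'\otimes A\to F\to0,
\]
and consider
\[
f(z)=\frac{\prod_{a\in U}(1-a/z)}{\prod_{w\in W}(1-w/z)}\cdot\frac{\prod_{a'\in U'}(1-va'/z)}{\prod_{w'\in W'}(1-vw'/z)}.
\]
We evaluate $\mathsf I=\sum_my^mI_m(f)$ in two ways.

\emph{First evaluation.} Take $H=E$, and let $g$ be the second fraction, expanded in $v^{-1}$. Its coefficients have poles of order $\leq L$ at $z=0$, while the first fraction vanishes there to order $L+d$. So Lemma \ref{lem-CT} applies with $f(0)=0$, and gives
\begin{equation}\label{eq-inside}
\mathsf I=\sum_{G\subset E,\ |E/G|<\infty}y^{|E/G|}\,\sS\big(\langle G,E/G\rangle\big)\,\sS\big(-v^{-1}\langle F,E/G\rangle\big).
\end{equation}
Here $G$ is not required to contain $F$.

\emph{Second evaluation.} Substitute $z=v/\zeta$. Then
\[
\tilde f(\zeta):=f(v/\zeta)=\tilde g(\zeta)\,\frac{\prod_{a'\in U'}(1-\ov{a'}/\zeta)}{\prod_{w'\in W'}(1-\ov{w'}/\zeta)},\qquad
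\tilde g(\zeta)=(-\zeta)^L\det\{F\}\,\frac{\prod_{a\in U}(1-a\zeta/v)}{\prod_{w\in W}(1-w\zeta/v)} .
\]
We have $I_m(\tilde f)=I_m(f)$. Indeed, the kernel is invariant under the substitution, and both constant terms use the expansions in $w/z=w\zeta/v$ and $z/(vw')=\ov{w'}/\zeta$.

The coefficients of $\tilde f$ are regular at $\zeta=0$, and $\tilde f(0)=1$. Apply Lemma \ref{lem-CT} to the dual map $\ov{U'}\otimes A\to\ov{W'}\otimes A$. Its cokernel is
\[
\Ext^1_A(F,A)\cong\Ext^2_A(F^{\vee\vee}/F,A)\cong(t_1t_2)^{-1}(F^{\vee\vee}/F)^* .
\]
Its equivariant quotients have characters $M=\ov N/(t_1t_2)$, where $N=G/F$ and $F\subset G\subset F^{\vee\vee}$. For such a quotient,
\[
(W'-U')M-\langle M,M\rangle=-\langle N,F\rangle-\langle N,N\rangle=-\langle N,G\rangle .
\]
By \eqref{eq-dual},
\[
\tilde g(\zeta)=(-\zeta)^L\det\{F\}\;\sS\big(v\ov{\{E\}}/\zeta\big)=(-\zeta)^{-d}\,v^{L+d}\,\delta^{-1}\,\sS\big(\{E\}\zeta/v\big).
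\]
Therefore
\begin{equation}\label{eq-outside}
\mathsf I=\sE(y)\sum_{F\subset G\subset F^{\vee\vee}}\Big(\frac{(-t_1t_2)^dv^{L+d}y}{\delta}\Big)^{|N|}(\det N)^d\,\sS\big(-\langle N,G\rangle\big)\,\sS\big(v^{-1}\langle N,E\rangle\big).
\end{equation}
Here $G$ is not required to lie in $E$.

\emph{Specialization.} For each power of $y$, the right hand sides of \eqref{eq-inside} and \eqref{eq-outside} are rational functions of $v$ with the same expansion at $v=\infty$. So they are equal.

Every $G$ has the form $\bigoplus e_\alpha G_\alpha$ with monomial ideals $G_\alpha$, and pairings between different summands have zero constant term. By Lemma \ref{lem-const} with $I=G_\alpha$, the characters $\langle G,E/G\rangle$ in \eqref{eq-inside} and $\langle N,G\rangle$ in \eqref{eq-outside} have zero constant term.

The order at $v=1$ of a term of \eqref{eq-inside} is the constant term of $\langle F,E/G\rangle$. By Lemma \ref{lem-const}(1), it is zero if $F\subset G$ and positive otherwise. The order of a term of \eqref{eq-outside} is minus the constant term of $\langle N,E\rangle$. By Lemma \ref{lem-const}(2), it is zero if $G\subset E$ and positive otherwise. Finally, a module $F\subset G\subset E$ lies in $F^{\vee\vee}$ if and only if $|G/F|<\infty$. Setting $v=1$ proves the proposition.
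\end{proof}

\section{K-theoretic invariants of \texorpdfstring{$X_r$}{Xr}}\label{sec-K}

\subsection{The functional equation}
Let $r\geq2$ and fix $\beta$. We refine \eqref{eq-loc} by using separate variables $\by_i=(y_{p,i})_{p\in D^\T}$ at the fixed points of $D$:
\[
\mathsf F(\by_1,\dots,\by_{r-1})=\sum_{\bJ}\mathsf w(\bJ)\prod_{p\in D^\T}\prod_{i=1}^{r-1}y_{p,i}^{|(J_i/J_{i-1})_p|}.
\]
Let $\kappa_p$ and $\sE_p$ denote $\kappa$ and $\sE$ in the coordinates of $U_p$. Write $\sigma\by_i=(\kappa_p^{1/2}q\,y_{p,i})_p$.

\begin{prp}\label{prp-functional}
We have
\[
\mathsf F(\by_1,\dots,\by_{r-1})=\prod_{p\in D^\T}\sE_p(y_{p,1})\cdot\mathsf F(\by_2,\dots,\by_{r-1},\sigma\by_1).
\]
\end{prp}

\begin{proof}
Fix an $(r-1)$-chain $\bJ'=(J_1,\dots,J_{r-1})$ and a point $p\in D^\T$. Write
\[
E_p=\bigoplus_{k\geq0}x_3^kE_k,\qquad F_p=\bigoplus_{k\geq0}x_3^kF_k,
\]
with monomial ideals $F_k\subset E_k\subset A$. Then $F_0=0$, and all the other ideals are nonzero because our subschemes have dimension $\leq1$. The $A$-module $E_p/F_p$ is finitely generated, so $E_k=F_k$ for large $k$. We discard these summands, which does not change $G/F$ or $E/G$. We are then in the setting of Proposition \ref{prp-exchange}, with $e_k=t_3^k$ and $d=1$.

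For an ideal $J$ on $U_p$, let $K(J)=P(1-t_3)J$ be the class of its free resolution. If $J$ defines a subscheme of codimension $\geq2$, then $K(J)$ has rank $1$ and determinant $1$. Now
\[
\{E\}-\{F\}=K(J_{r-1})-P\cdot(J_{r-1}/J_1)_p ,
\]
and any multiple of $P$ by a Laurent polynomial has determinant $1$. Hence $\delta=1$.

Next we compare the twists. Let $(\bJ',J_r)$ be an $r$-chain and $N=(J_r/J_{r-1})_p$. The contribution of $p$ to $T(J_{r-1})-T(J_r)$ is
\[
\chi(J_r,N)+\chi(N,J_r)-\chi(N,N)=\ov{K(J_r)}N-\kappa^{-1}K(J_r)\ov N-\ov P(1-t_3^{-1})N\ov N .
\]
Its determinant is $\kappa^{|N|}(\det N)^2$. On the other hand $G_p/F_p=t_3N$, so the factor in Proposition \ref{prp-exchange} is $(-t_1t_2)^{|N|}\det(G_p/F_p)=(-\kappa)^{|N|}\det N$. Since $\chi(\OO_X/J_{r-1})=\chi(\OO_X/J_r)+|J_r/J_{r-1}|$, we obtain
\begin{equation}\label{eq-twist}
\frac{(-q)^{\chi(\OO_X/J_{r-1})}}{\det T(J_{r-1})^{1/2}}\prod_p(-\kappa_p)^{|N_p|}\det N_p
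=\frac{(-q)^{\chi(\OO_X/J_{r})}}{\det T(J_{r})^{1/2}}\prod_p\big(\kappa_p^{1/2}q\big)^{|N_p|},
\end{equation}
where $N_p=(J_r/J_{r-1})_p$.

Multiply the identities of Proposition \ref{prp-exchange} over all $p\in D^\T$, with $y=y_{p,1}$, and multiply the result by $\mathsf w(\bJ')$. By Lemma \ref{lem-extend} and \eqref{eq-twist},
\[
\sum_{J_0}\mathsf w(J_0,\bJ')\prod_py_{p,1}^{|(J_1/J_0)_p|}
=\prod_p\sE_p(y_{p,1})\cdot\sum_{J_r}\mathsf w(\bJ',J_r)\prod_p\big(\kappa_p^{1/2}q\,y_{p,1}\big)^{|N_p|}.
\]
Now multiply by $\prod_p\prod_{i=2}^{r-1}y_{p,i}^{|(J_i/J_{i-1})_p|}$ and sum over $\bJ'$. Every $r$-chain of class $\beta$ occurs exactly once on each side, and each monomial receives finitely many contributions.
\end{proof}

\begin{thm}\label{thm-K}
Theorem \ref{thm-A} holds.
\end{thm}

\begin{proof}
Applying Proposition \ref{prp-functional} $k(r-1)$ times gives
\[
\mathsf F(\by_1,\dots,\by_{r-1})=\prod_{p}\prod_{i=1}^{r-1}\prod_{n=0}^{k-1}\sE_p\big(\kappa_p^{n/2}q^ny_{p,i}\big)\cdot\mathsf F(\sigma^k\by_1,\dots,\sigma^k\by_{r-1}).
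\]
The powers of $q$ in $\mathsf F$ are bounded below. So, as $k\to\infty$, the last factor converges coefficientwise to $\mathsf F(0,\dots,0)$. This is the sum over the constant chains $(J,\dots,J)$. By Lemma \ref{lem-extend}(1), applied repeatedly with $G_p=E_p$, we have $T(J,\dots,J)=T(J)$. Hence $\mathsf F(0,\dots,0)=\DT_\beta(X)$.

Set $y_{p,i}=y_i$. The infinite product becomes
\[
\Exp\left((y_1+\cdots+y_{r-1})\sum_{p\in D^\T}\frac{1-t_1t_2}{(1-t_1)(1-t_2)(1-\kappa^{1/2}q)}\right),
\]
where each summand is written in the coordinates of $U_p$. The fibres of $K_D$ and $K_X$ at $p$ are $t_1t_2$ and $\kappa$, so the sum is the Euler characteristic in Theorem \ref{thm-A}. For $X=\C^3$, the formula for $\DT_0(X)$ is that of \cite[\S3]{Oko}.
\end{proof}

\begin{rem}
If $D$ is projective, Riemann-Roch gives $\chi(D,(\OO_D-K_D)\otimes L)=-L\cdot K_D$ in the non-equivariant limit. So the factor in Theorem \ref{thm-A} has the limit
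\[
\prod_{i=1}^{r-1}\prod_{n\geq1}(1-y_iq^n)^{\frac n2K_X\cdot K_D}.
\]
\end{rem}

\subsection{Higher rank}
Enlarge the torus by characters $w_1,\dots,w_d$, and let $\mathscr W=\bigoplus_aw_a\OO$. The Quot scheme of zero-dimensional quotients of $\mathscr W$ on $\C^3$ has an equivariant perfect obstruction theory. Its virtual tangent character at a fixed kernel $\II$ is $\chi(\mathscr W,\mathscr W)-\chi(\II,\II)$ \cite{FMR}. The Quot scheme of $\C^2\times[\C/\mu_r]$ is its $\mu_r$-fixed locus and inherits the fixed part of this obstruction theory. Define $\DT^{(d)}$ as in Definition \ref{def-DT}, with $-q$ replaced by $(-1)^dq$.

\begin{thm}\label{thm-rank}
We have
\begin{multline*}
\DT^{(d)}\big(\C^2\times[\C/\mu_r]\big)=\Exp\left(
\frac{[\kappa^d]\,[t_1t_2][t_1t_3][t_2t_3]}{[\kappa]\,[t_1][t_2][t_3]\,[\kappa^{d/2}q][\kappa^{d/2}q^{-1}]}\right.\\
\left.+\frac{1-t_1t_2}{(1-t_1)(1-t_2)}\cdot\frac{y_1+\cdots+y_{r-1}}{1-\kappa^{d/2}q}\right).
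\end{multline*}
\end{thm}

\begin{proof}
The case $r=1$ is \cite[Thm.~A]{FMR}. In general, the fixed points are the chains of monomial submodules $J_i\subset\mathscr W$ of finite colength, and the proof of Lemma \ref{lem-extend} applies to them without change.

In the proof of Proposition \ref{prp-functional}, the summands are now indexed by the characters $w_at_3^k$, and exactly $d$ of the ideals $F_\alpha$ vanish. The class $K(J)$ has rank $d$ and determinant $w_1\cdots w_d$, so $\delta=w_1\cdots w_d$. The determinant of $T(J_{r-1})-T(J_r)$ becomes $\kappa^{d|N|}(\det N)^{2d}\delta^{-2|N|}$. The factor in Proposition \ref{prp-exchange} becomes $(-\kappa)^{d|N|}(\det N)^d\delta^{-|N|}$. Hence the functional equation holds with $\sigma y=\kappa^{d/2}qy$. We iterate it as in the proof of Theorem \ref{thm-K}.
\end{proof}

\section{Zero-dimensional invariants of \texorpdfstring{$\XX_\br$}{X(r)}}\label{sec-coh}

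Write $x_i=u_i^{r_i}$ and $\Gamma=\mu_{r_1}\times\mu_{r_2}\times\mu_{r_3}$. We also write $u_i$ for the character $t_i^{1/r_i}$. For a plane partition $\pi$, put $V=\sum_{b\in\pi}u^b$. Then
\begin{equation}\label{eq-vertex}
T^{\vir}_\pi=\Big(V-\frac{\ov V}{u_1u_2u_3}-V\ov V\prod_{i=1}^3(1-u_i^{-1})\Big)^\Gamma .
\end{equation}
This character has zero constant term \cite{MNOP1}. Define
\[
\mathsf R_\br=\log\sZ_\br+\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}\log M(q)-\frac1{1-q}\sum_{i=1}^3\frac{\Pi_i}{s_i}.
\]
This definition is symmetric in the three coordinates.

\subsection{One divisor}

\begin{coro}\label{coro-one}
If at most one $r_i$ exceeds $1$, then $\mathsf R_\br=0$.
\end{coro}

\begin{proof}
The case $\br=(1,1,1)$ is the formula of \cite{MNOP2}. Let $\br=(1,1,r)$, and put $y_j=q_0\cdots q_{j-1}$. Then $\bq^\pi=q^n\prod y_j^{m_j}$, $\Pi_1=\Pi_2=\sum_jy_j$ and $\Pi_3=0$. By \eqref{eq-vertex}, $T^{\vir}_\pi$ has rank $\sum_jm_j$.

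In Theorem \ref{thm-A}, put $t_i=e^{-\epsilon s_i}$, replace $y_j$ by $\epsilon y_j$, and let $\epsilon\to0$. Then \eqref{eq-loc} tends to $\sZ_\br$ term by term, $\DT_0(\C^3)$ tends to $\sZ_{(1,1,1)}$, and $\sE(\epsilon y)$ tends to $\exp(y/s_1+y/s_2)$.
\end{proof}

\subsection{Compactifications and poles}
We use the following consequence of localization, as in \cite[\S5]{Liu}. Let $\mathcal Y$ be one of the toric orbifolds below. Let $\T'\subset\T$ be the subtorus on which a nonzero rational linear form $\ell(s)$ vanishes. Suppose that the $\T'$-fixed locus of the coarse space of $\mathcal Y$ is proper. A $\T'$-invariant zero-dimensional substack is supported over this locus, so the $\T'$-fixed locus of each Hilbert scheme of points is proper. Localization to it inverts only weights that are nonzero on $\T'$. Hence:
\begin{itemize}
\item[$(*)$] the virtual integral of any equivariant class over such a Hilbert scheme has no pole along $\ell=0$.
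\end{itemize}
We say that a series has no pole along a divisor if none of its coefficients has. This property is preserved by products, and by inverses and logarithms of series with constant term $1$.

\begin{lem}\label{lem-poles}
\leavevmode
\begin{enumerate}
\item $\mathsf R_\br$ has poles only along $s_1s_2s_3=0$.
\item If $\mathsf R_{(1,r_2,r_3)}=0$, then $\mathsf R_\br$ has no pole along $s_1=0$.
\item If $r_3=1$, then $s_3\mathsf R_\br$ has no pole along $s_3=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The denominators are products of rational linear forms $\ell$. If $\ell$ is not proportional to any $s_i$, then $\T'$ fixes only the origin of $\C^3$, and $(*)$ applies.

(2) Let $\mathcal Y=\mathcal P\times[\C/\mu_{r_2}]\times[\C/\mu_{r_3}]$, where $\mathcal P$ is the $r_1$-th root stack of $(\PP^1,0)$. Its two charts are $\XX_\br$ and $\XX_{(1,r_2,r_3)}$. A box of color $(j,k)$ in the second chart has the same numerical class as the line of boxes $(i,j,k)$, $0\leq i<r_1$, in the first. So the series of $\mathcal Y$ is
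\[
\sZ_\br(s_1,s_2,s_3)\cdot\sZ_{(1,r_2,r_3)}(-s_1,s_2,s_3)\big|_{q_{jk}=\prod_iq_{ijk}} .
\]
By $(*)$, its logarithm has no pole along $s_1=0$. The substitution identifies $q$ and $\Pi_1$ for the two charts. Hence the explicit terms in the two series $\mathsf R$ have opposite simple poles along $s_1=0$. It follows that $\mathsf R_\br(s_1,s_2,s_3)+\mathsf R_{(1,r_2,r_3)}(-s_1,s_2,s_3)$ has no pole there.

(3) Let $\mathcal Y=[\C^2/\Gamma]\times\PP^1$. Regard a substack as an invariant subscheme of $\C^2\times\PP^1$, of length $N$ say. Its support cycle defines an equivariant morphism from the Hilbert scheme to $\Sym^N\PP^1=\PP^N$. Pulling back a suitably linearized hyperplane class, and changing its sign if necessary, gives a class $h$. It restricts to $N_\infty s_3$ at a fixed point with $N_\infty$ boxes over $\infty$.

Put $\sZ'=\sZ_\br(s_1,s_2,-s_3)$ and $\partial=\sum_bq_b\,\partial/\partial q_b$. The generating series of the integrals of $1$ and $h$ are $\sZ_\br\sZ'$ and $\sZ_\br\cdot s_3\partial\sZ'$. By $(*)$, their quotient $s_3\,\partial\log\sZ'$ has no pole along $s_3=0$. Since $\partial$ multiplies each nonconstant monomial by a positive integer, $\log\sZ_\br$ has at most a simple pole there. So do the explicit terms of $\mathsf R_\br$.
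\end{proof}

\subsection{Classes of virtual dimension at most one}
Assume that $r_3=1$. The last term of \eqref{eq-vertex} is then a multiple of $1-t_3^{-1}$, so it has rank zero. Hence the virtual dimension is
\[
\operatorname{vd}(\pi)=n_0(\pi)-n(\pi),
\]
where $n_0(\pi)$ is the number of boxes of color $0$. This is a linear function of the exponent of $\bq^\pi$, so it defines a grading on monomials. The monomial $q$ has degree $0$, and the monomials of $\Pi_i$ have degree $1$. In $\sZ_\br$, and therefore in $\mathsf R_\br$, the coefficient of a monomial of degree $k$ is homogeneous of degree $-k$ in $s$.

\begin{lem}\label{lem-low}
If $r_3=1$, then $\mathsf R_\br$ has no terms of degree $\leq1$.
\end{lem}

\begin{proof}
Write the ideal of $\pi$ as $\II=\bigoplus_{b\in B}u^bJ_b$, with ideals $J_b\subset\C[x_1,x_2,x_3]$. Then $J_b\subset J_{b'}$ for $b\leq b'$. Let $J$ be the largest of these ideals. It has colength $n(\pi)$, and $\operatorname{vd}(\pi)=|J/J_0|\geq0$.

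If $\operatorname{vd}(\pi)=0$, then $\II$ is the pullback of $J$ and $T^{\vir}_\pi=T(J)$. So the degree $0$ part of $\sZ_\br$ is $\sZ_{(1,1,1)}$, and that of $\mathsf R_\br$ vanishes.

Suppose that $\operatorname{vd}(\pi)=1$. Then $J_0$ is obtained from $J$ by removing a minimal monomial generator $z$. The set $\lambda=\{b:J_b=J_0\}$ is a plane partition in $B$, different from $\emptyset$ and $B$. Every triple $(J,z,\lambda)$ arises exactly once.

Let $\OO_\lambda$ be the structure sheaf of $\lambda$, and let $c:\XX_\br\to\C^3$ be the coarse moduli map. In K-theory, $\II=c^*J-z\OO_\lambda$. We have $\chi(\OO,\OO_\lambda)=1$. By Serre duality $\chi(\OO_\lambda,\OO)=0$, since $n(\lambda)=0$. Hence
\[
T^{\vir}_\pi=T(J)+\big(z\ov{K(J)}-1\big)+T^{\vir}_\lambda ,
\]
and each of the three summands has zero constant term. So the degree $1$ part of $\sZ_\br$ is
\[
\Phi(q)\sum_{\lambda}\frac{\bq^\lambda}{e(T^{\vir}_\lambda)},
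\]
where $\Phi$ is a series with constant term $1$ that does not depend on $\br$. Corollary \ref{coro-one} for $\br=(1,1,2)$ shows that $\Phi=\sZ_{(1,1,1)}/(1-q)$. The degree $1$ part of $\log\sZ_\br$ is therefore $(1-q)^{-1}\sum_\lambda\bq^\lambda/e(T^{\vir}_\lambda)$.

It remains to compute $T^{\vir}_\lambda$. View $\lambda$ as a partition in the $r_1\times r_2$ rectangle. Let $\mathsf T$ be the $\Gamma$-invariant part of the tangent space of the Hilbert scheme of $\C^2$ at $\lambda$:
\[
\mathsf T=\Big(\sum_{\square\in\lambda}u_1^{-a(\square)-1}u_2^{l(\square)}+u_1^{a(\square)}u_2^{-l(\square)-1}\Big)^\Gamma
=1-\Big(V\ov V(1-u_1^{-1})(1-u_2^{-1})\Big)^\Gamma .
\]
Here $a$ and $l$ are the arm and leg lengths, in the first and second direction. By \eqref{eq-vertex},
\[
T^{\vir}_\lambda=t_3^{-1}+(1-t_3^{-1})\mathsf T .
\]
The first monomial attached to a box is invariant if and only if $a(\square)=r_1-1$ and $l(\square)=0$. There is exactly one such box if $\lambda$ is a $1$-cylinder, and none otherwise. The second monomial behaves symmetrically. As $\lambda\neq\emptyset,B$, it cannot be both a $1$-cylinder and a $2$-cylinder. So $\mathsf T=t_i^{-1}$ if $\lambda$ is an $i$-cylinder with $i\in\{1,2\}$, and $\mathsf T=0$ otherwise. Accordingly, $1/e(T^{\vir}_\lambda)$ equals $1/s_3+1/s_i$ or $1/s_3$. Every $\lambda$ is a $3$-cylinder, so
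\[
\sum_\lambda\frac{\bq^\lambda}{e(T^{\vir}_\lambda)}=\sum_{i=1}^3\frac{\Pi_i}{s_i}.\qedhere
\]
\end{proof}

\subsection{The closed formula}

\begin{thm}\label{thm-coh}
If some $r_i$ equals $1$, then $\mathsf R_\br=0$. For arbitrary $\br$, the coefficients of $\mathsf R_\br$ are polynomials in $s_1,s_2,s_3$. Hence Theorem \ref{thm-B} holds.
\end{thm}

\begin{proof}
Suppose that $r_3=1$. By Corollary \ref{coro-one} and Lemma \ref{lem-poles}(2), applied in the first and second directions, $\mathsf R_\br$ has no pole along $s_1=0$ or $s_2=0$. By Lemma \ref{lem-poles}(1) and (3), the coefficients of $s_3\mathsf R_\br$ are then polynomials. The coefficient of a monomial of degree $k$ is homogeneous of degree $1-k$, so it vanishes for $k\geq2$. By Lemma \ref{lem-low}, it also vanishes for $k\leq1$. Thus $\mathsf R_\br=0$, and by symmetry the same holds whenever some $r_i=1$.

For arbitrary $\br$, Lemma \ref{lem-poles}(2) now applies in all three directions. Together with Lemma \ref{lem-poles}(1), this shows that $\mathsf R_\br$ has no poles.
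\end{proof}

\begin{rem}
If all $r_i\geq2$, a single box has $T^{\vir}=0$ and is not a cylinder. The coefficient of $q_0$ in $\mathsf R_\br$ is then $1$, so the hypothesis in the first part of Theorem \ref{thm-B} is necessary.
\end{rem}

\end{document}
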